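\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Top}{\textrm{-}\mathsf{Top}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\St}{\widetilde{\Sigma}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\rar}{\longrightarrow}
\newcommand{\lar}{\longleftarrow}

\begin{document}

\title{Framed discs operads and the genuine recognition principle for all topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
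\maketitle

\begin{abstract}
Let a topological group $G$ act orthogonally on $V=\R^n$. We classify the grouplike algebras over the semidirect product of $G$ and the little $n$-discs operad, up to equivalence on the fixed points of any family of subgroups. They correspond to $V$-connective $G$-spaces in which fixed points can be translated to the base point along certain subspaces of $V$. This extends the recognition principles of Salvatore and Wahl (trivial family) and of Juran (finite groups). All grouplike algebras are $V$-fold loop spaces if and only if every subgroup in the family has finite image in $O(n)$.
\end{abstract}

\section{Introduction}

A grouplike algebra over the little discs operad $\D_n$ has an $n$-fold delooping, from which it can be recovered \cite{BV,May,Segal}. Salvatore and Wahl added rotations to this picture. For a topological group $G$ and a continuous homomorphism $\phi:G\to O(n)$ they formed an operad $\D_n\rtimes G$, which is the framed discs operad when $G=SO(n)$. They proved that its grouplike algebras have the same homotopy category as $(n-1)$-connected based $G$-spaces \cite[Theorem 3.1]{SW}. Their equivalences are those of the underlying spaces, so fixed points play no part.

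Our aim is to prove such a theorem with fixed points taken into account, under no hypothesis on $G$ or $\phi$. We write $V$ for the representation, and call a map an equivalence if it is one on the fixed points of each subgroup in a given family $\F$.

For finite groups the answer is known. Building on the approximation theorems of Hauschild \cite{Haus} and of Rourke and Sanderson \cite{RS}, Guillou and May \cite{GM} delooped grouplike algebras when $V$ has a trivial summand, and algebras with connected fixed sets for any $V$. Juran \cite{Juran} removed these restrictions: grouplike algebras are equivalent to $V$-connective based $G$-spaces for all finite $G$ and all $V$. For the circle group the approximation theorem is false, by an example of Segal recalled in \cite{Blum}. Caruso and Waner \cite{CaW} and Shimakawa \cite{Shim} repaired it, for large representations of compact Lie groups, by replacing finite configurations with orbits or submanifolds. This leaves open what the algebras over the discs operad itself are.

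What does an algebra know beyond its delooping? The centres of a configuration of discs fixed by a subgroup $H$ lie in the subspace $V_H\subset V$ of vectors with finite $H$-orbit. Such a configuration can be pushed out of sight in any direction orthogonal to $V_H$. The delooping $Y$ therefore comes with maps
\[Y^H\wedge S^{V_H^\perp}\rar Y,\]
which we call \emph{translations}. Our recognition principle (Theorem \ref{main}) says that nothing else is needed. For every $G$, $\phi$ and $\F$, grouplike $\D_n\rtimes G$-algebras are equivalent to $V$-connective based $G$-spaces with translations. The algebra belonging to $Y$ has $H$-fixed points $\Map^H_*(S^{V_H},Y)$. The theorem also gives the group completion of an arbitrary algebra.

When can the translations be left out? They carry no information if $\phi(H)$ is finite for each $H\in\F$, and then the statement of Salvatore and Wahl holds with fixed points. This covers the trivial family, finite groups, and the framed discs with the family of finite subgroups of $SO(n)$. We show that there are no other cases (Theorem \ref{sharp}). As soon as one $\phi(H)$ is infinite, an explicit algebra with connected fixed sets is not equivalent to the $V$-fold loop space of any $G$-space. The obstruction is a Stiefel--Whitney class.

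The proofs use May's bar construction, and a form of Elmendorf's construction \cite{Elm} to assemble algebras from their fixed points. They rest on the case of finite groups, which is not new. Since \cite{Juran} treats $\infty$-operads and we need strict algebras, the last section proves that case in the form required.

\section{Semidirect products and fixed points}

Spaces are compactly generated and weak Hausdorff. We fix a topological group $G$, a continuous homomorphism $\phi:G\to O(n)$ with $n\ge1$, and the resulting representation $V$. We also fix a \emph{family} $\F$, that is, a non-empty set of closed subgroups which is stable under conjugation and under passage to closed subgroups. A $G$-map is an \emph{$\F$-equivalence} if it is a weak equivalence on $H$-fixed points for all $H\in\F$. Homotopy categories are formed by inverting these maps. Fixed points commute with smash products, with geometric realisation, and with pushouts and sequential colimits along closed inclusions \cite[Proposition B.1]{Schwede}.

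Let $\BB$ be the open unit ball of $V$. We write $\BB^+$ and $S^V$ for the one-point compactifications. The collapse $S^V\to\BB^+$ is an $O(n)$-homotopy equivalence. A little disc is a map $\BB\to\BB$ of the form $u\mapsto z+\lambda u$ with $\lambda>0$, and $\D_n(k)$ is the space of $k$-tuples of little discs with disjoint images. The group $G$ acts on it by conjugation. By \cite[Proposition 2.3]{SW} a $\D_n\rtimes G$-algebra is a $\D_n$-algebra in $G$-spaces. We just say \emph{algebra}. Equivalently, it is an algebra $\theta:DA\to A$ over the monad
\[DX=\coprod_{k\ge0}\D_n(k)\times_{\Si_k}X^k\]
on unbased $G$-spaces. An example is $\Om^VZ=\Map_*(\BB^+,Z)$, for a based $G$-space $Z$.

\begin{Def}
An algebra $A$ is \emph{grouplike} if, for each $H\in\F$ with $V^H\neq0$, two little discs centred in $V^H$ make $\pi_0(A^H)$ a group. A based $G$-space $Y$ is \emph{$V$-connective} if $Y^H$ is $(\dim V^H-1)$-connected for each $H\in\F$.
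\end{Def}

Put $\Si X=X_+\wedge\BB^+$. The monad $D$ acts on the right of this functor by the map $\alpha:\Si DX\to\Si X$ which sends $([c_1,\dots,c_k;x_1,\dots,x_k],u)$ to $(x_i,c_i^{-1}(u))$ if $u\in c_i(\BB)$, and to the base point if $u$ lies in no disc. For an algebra $A$ we have the bar constructions $B(\Si,D,A)$ and $\At=B(D,D,A)$ of \cite[\S9]{May}. The augmentation $\nu:\At\to A$ is a map of algebras and a $G$-homotopy equivalence. The action $\alpha$ defines the \emph{scanning map}
\[s:\At\rar\Om^VB(\Si,D,A).\]

The inclusion of the identity in $\D_n(1)$ is an $O(n)$-cofibration, so the unit $X\to DX$ is always a closed $G$-cofibration. Moreover $D$ preserves closed $G$-cofibrations. The simplicial spaces underlying these bar constructions are therefore \emph{good}: on each fixed set their degeneracies are closed cofibrations. Their realisations are thus homotopy colimits \cite[Appendix A]{SegalCat}.

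\begin{Def}
For $H\in\F$ let $V_H$ be the subspace of vectors whose $H$-orbit is finite, and let $U_H$ be its orthogonal complement.
\end{Def}

We have $V^H\subset V_H$, and $U_H=0$ exactly when $\phi(H)$ is finite. If $K\subset H$ then $U_K\subset U_H$, with equality when the index is finite. The kernel $N$ of the action of $H$ on $V_H$ is the intersection of the stabilisers of a basis. Hence it is open of finite index in $H$, and $V^N=V_N=V_H$.

For a subspace $W\subset V$ let $D_W$ be the monad built from the little discs centred in $W$, and put $\Si_WX=X_+\wedge(\BB\cap W)^+$. If $W\ne 0$ these are just $D$ and $\Si$ for $W$.

\begin{lem}\label{fixed}
Let $H\in\F$ and $W=V_H$, and let $N$ be as above. Then $(DX)^N=D_W(X^N)$ and $(\Si X)^N=\Si_W(X^N)$ as $H/N$-spaces. The functor $D$ preserves $\F$-equivalences.
\end{lem}

\begin{proof}
The centres of an $N$-fixed configuration form a finite $N$-set, so they lie in $V_N=V^N$. Each disc is then fixed by $N$, and so is its label. The formula for $\Si$ is clear. It follows that $(DX)^H$ is a fibre bundle over the space of unlabelled $H/N$-invariant configurations. Its fibres are finite products of spaces $X^K$ with $N\subset K\subset H$, which gives the last claim.
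\end{proof}

We shall construct algebras by prescribing their fixed points. The functor $\Phi X=(X^H)_{H\in\F}$, from $G$-spaces to collections of spaces indexed by $\F$, has the left adjoint $\Theta P=\coprod_HG/H\times P_H$. So $M=\Phi D\Theta$ is a monad on collections, and $\Phi A$ is an $M$-algebra for every algebra $A$. The next statement is a variant of \cite{Elm}; compare \cite{CoW,KMZ} for operad actions on systems of fixed points.

\begin{prop}\label{elm}
For an $M$-algebra $P$ let $\Psi P=B(D\Theta,M,P)$. This is an algebra, and there is a natural map of $M$-algebras $\Phi\Psi P\to P$ which is a homotopy equivalence at each $H$. For an algebra $A$ there is a natural $\F$-equivalence of algebras $\Psi\Phi A\to A$.
\end{prop}

\begin{proof}
The functors $\Phi$, $D$ and $\Theta$ commute with realisation. So $\Psi P$, the realisation of a simplicial algebra, is an algebra, and $\Phi\Psi P=B(M,M,P)$. The augmentation to $P$ is a homotopy equivalence by the extra degeneracy \cite[9.8]{May}. The algebra map $D\Theta\Phi A\to A$ induces $\Psi\Phi A\to A$, and on fixed points this is the augmentation for $P=\Phi A$.
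\end{proof}

\section{Spaces with translations}

\begin{Def}\label{trans}
A \emph{space with translations} is a based $G$-space $Y$ together with a point $y+w\in Y$ for each pair $(y,w)$ which lies in $Y^H\times U_H$ for some $H\in\F$. We require, for every $H\in\F$, $y\in Y^H$ and $w\in U_H$:
\begin{enumerate}
\item[(i)] addition extends to a continuous based map $Y^H\wedge S^{U_H}\to Y$;
\item[(ii)] $y+0=y$, and $g(y+w)=gy+gw$ for $g\in G$;
\item[(iii)] $(y+w)+w'=y+(w+w')$ if a closed subgroup $K\subset H$ fixes $w$ and $w'\in U_K$.
\end{enumerate}
\end{Def}

These objects form a category $G\Top^\tau$. Its spaces of morphisms $\Hom(Y,Y')$ consist of the based $G$-maps which preserve translations. Wedges, smash products with spaces, realisations, and pushouts and sequential colimits along closed inclusions are formed in based $G$-spaces, since they commute with fixed points.

\begin{ex}\label{examples}
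(a) If $\phi(H)$ is finite for all $H\in\F$, then $G\Top^\tau$ is the category of based $G$-spaces.

(b) Let $G=SO(2)$ act on the plane, and let $\F$ consist of all closed subgroups. To give translations on $Y$ is to give a based $G$-map $Y^G\wedge S^V\to Y$ extending the inclusion of $Y^G$.

(c) For a based $G$-space $X$, the space $X\wedge S^V$ has the translations $(x,v)+w=(x,v+w)$. These are continuous at infinity because $V^H$ is orthogonal to $U_H$. We put $S_H=G/H_+\wedge S^V$. The subspace $J_H=G_+\wedge_HS^{U_H}$ of $S_H$ is stable under translations.
\end{ex}

For a based $G$-space $Y$ and $H\in\F$ we write
\[L_HY=\Map_*^H(S^{V_H},Y).\]
As $H$ acts on $S^{V_H}$ through a finite group, this sphere is a finite $H$-complex. So $L_H$ takes $\F$-equivalences to weak equivalences.

\begin{lem}\label{free}
For $Y$ in $G\Top^\tau$, restriction gives homeomorphisms $\Hom(J_H,Y)\cong Y^H$ and $\Hom(S_H,Y)\cong L_HY$. The object $S_H$ is built from the base point by attaching finitely many cells $J_K\wedge D^i_+$.
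\end{lem}

\begin{proof}
A morphism $f:S_H\to Y$ is determined by its restriction $f_0\in L_HY$, since
\[f(gH,g(v+w))=g(f_0(v)+w)\qquad\text{for }v\in V_H,\ w\in U_H.\]
The right side is defined because $f_0(v)\in Y^N$ and $U_N=U_H$. Conversely, for any $f_0$ the formula gives a continuous $G$-map, by (i) and (ii). This map preserves translations, by (iii) applied to the stabiliser of $v$ in $H$. Setting $v=0$ gives the statement for $J_H$. Finally $S_H=G_+\wedge_H(S^{V_H}\wedge S^{U_H})$, and a cell $H/K\times D^i$ of $S^{V_H}$ contributes a cell $J_K\wedge D^i_+$, because $U_K=U_H$.
\end{proof}

The following argument is standard for finite groups; see \cite{Juran}.

\begin{lem}\label{cons}
A map of $V$-connective based $G$-spaces is an $\F$-equivalence if every $L_H$ takes it to a weak equivalence. For $V$-connective $Y$, all $L_HY$ are connected if and only if all $Y^H$ are $\dim V^H$-connected.
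\end{lem}

\begin{proof}
Let $a=\dim V^H$ and $V_H=V^H\oplus W'$, and let $S(W')$ be the unit sphere. There is a fibre sequence
\[\Map^H_*(S^{W'},Y)\rar Y^H\rar\Map^H(S(W'),Y),\]
and $L_HY$ is the $a$-fold loop space of the fibre. The cells $H/K\times D^i$ of $S(W')$ have $N\subset K\subsetneq H$ and $i\le\dim V^K-a-1$. Hence the base is $a$-connected and the fibre is $(a-1)$-connected.

A map as in the statement is therefore a weak equivalence on fibres. By induction on the order of $H/N$ it is one on the connected bases, and so on $Y^H$. If $L_HY$ is connected, then the fibre is $a$-connected, and so is $Y^H$. The converse follows by counting the dimensions of the cells of $S^{V_H}$.
\end{proof}

We also need a resolution by the free objects $J_H$. By Lemma \ref{free}, $RY=\bigvee_{H\in\F}J_H\wedge Y^H$ is the comonad of an adjunction between $G\Top^\tau$ and collections of based spaces. Let $QY$ be the based realisation of $[q]\mapsto R^{q+1}Y$ formed with the face maps only, and let $\epsilon:QY\to Y$ be the augmentation. Like $R$, the functor $Q$ commutes with wedges, smash products with spaces, realisations and cell attachments.

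\begin{lem}\label{res}
The map $\epsilon$ is an $\F$-equivalence. If a morphism $j:S_H\to Y'$ is a based $G$-homotopy equivalence, then for every $Y$ the maps
\[\Hom(QY',Y)\xrightarrow{(Qj)^*}\Hom(QS_H,Y)\xleftarrow{\ \epsilon^*\ }\Hom(S_H,Y)=L_HY\]
are weak equivalences.
\end{lem}

\begin{proof}
On fixed points the resolution has an extra degeneracy, which proves the first claim. Since $j$ is a based homotopy equivalence on each fixed set, $Rj$ is a homotopy equivalence in $G\Top^\tau$, and so is each $R^{q+1}j$. The space $\Hom(Q(-),Y)$ is the homotopy limit of the spaces $\Hom(R^{q+1}(-),Y)$, so $(Qj)^*$ is a weak equivalence.

The resolution of the free object $J_K$ has an extra degeneracy in $G\Top^\tau$. Hence $\Hom(J_K,Y)\to\Hom(QJ_K,Y)$ is a homotopy equivalence. Both $\Hom(-,Y)$ and $\Hom(Q(-),Y)$ turn cell attachments into pullbacks along fibrations. The claim about $\epsilon^*$ follows by induction over the cells of $S_H$.
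\end{proof}

\section{Genuine recognition principle}

The action $\alpha$ enlarges little discs, so it changes the length of a translation. We compensate by recording a scale. Put
\[\St X=(X\times(0,\infty))_+\wedge\BB^+,\qquad(x,r,u)+w=(x,r,u+w/r),\]
where points outside $\BB$ stand for the base point. This defines translations, because $u\in V^H$ and $w\in U_H$ imply $|u+w/r|^2=|u|^2+|w/r|^2$. If $c_i(u)=z_i+\lambda_iu$, we lift $\alpha$ to $\St DX\to\St X$ by
\[\alpha([c_1,\dots,c_k;x_1,\dots,x_k],r,u)=(x_i,\,r\lambda_i,\,c_i^{-1}(u))\qquad\text{for }u\in c_i(\BB).\]

\begin{lem}\label{action}
This is a right action of $D$ on $\St$ by morphisms of $G\Top^\tau$.
\end{lem}

\begin{proof}
It is an action because radii multiply under composition of little discs. Take a point of $\St DX$ fixed by $H\in\F$, and $w\in U_H$. The vector $u$ and all the centres $z_i$ lie in $V_H$, so
\[|u+w/r-z_i|^2=|u-z_i|^2+|w/r|^2.\]
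Thus $u+w/r$ can lie in the $i$-th disc only if $u$ does. If $u$ does, then $H$ fixes $c_i$ and $x_i$, and $c_i^{-1}(u+w/r)=c_i^{-1}(u)+w/(r\lambda_i)$. So $\alpha$ commutes with translation by $w$.
\end{proof}

The functor $\Si^\tau=Q\St$ inherits the right action. We define the delooping of an algebra $A$ by
\[B^\tau A=B(\Si^\tau,D,A)=QB(\St,D,A).\]
The maps $B^\tau A\to B(\St,D,A)\to B(\Si,D,A)$ are $\F$-equivalences of $G$-spaces. Apart from its translations, then, $B^\tau A$ is the delooping used in \cite{May,SW}, formed with the unreduced monad.

For the loop functor, note that $\Si^\tau\Theta P=\bigvee_H\Si^\tau(G/H)\wedge(P_H)_+$. So $\Si^\tau\Theta$ has the right adjoint $\Lambda$ given by $(\Lambda Y)_H=\Hom(\Si^\tau(G/H),Y)$. The composite
\[\Si^\tau\Theta M=\Si^\tau\Theta\Phi D\Theta\rar\Si^\tau D\Theta\stackrel{\alpha}{\rar}\Si^\tau\Theta\]
is a right action of $M$, so by adjunction $\Lambda Y$ is naturally an $M$-algebra. We define
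\[\Om^\tau Y=\Psi\Lambda Y.\]
The map $j:S_H\to\St(G/H)$, $(x,v)\mapsto(x,1,v)$, preserves translations and is a based $G$-homotopy equivalence. Proposition \ref{elm} and Lemma \ref{res} give natural weak equivalences
\begin{equation}\label{fix}
(\Om^\tau Y)^H\simeq(\Lambda Y)_H\simeq L_HY=\Map_*^H(S^{V_H},Y).
\end{equation}

Let $G\Top^\tau_{\ge V}$ be the category of $V$-connective spaces with translations, and $\D_n\rtimes G\Top_{gl}$ that of grouplike algebras.

\begin{thm}\label{main}
For every topological group $G$, continuous homomorphism $\phi:G\to O(n)$ and family $\F$, the functors $\Om^\tau$ and $B^\tau$ induce inverse equivalences
\[Ho(G\Top^\tau_{\ge V})\simeq Ho(\D_n\rtimes G\Top_{gl}).\]
The spaces $Y$ with $Y^H$ $\dim V^H$-connected for all $H\in\F$ correspond to the algebras $A$ with $A^H$ connected for all $H\in\F$.

Moreover, for any algebra $A$ there is a natural morphism $\eta:A\to\Om^\tau B^\tau A$ in the homotopy category of all algebras, through which each morphism from $A$ to a grouplike algebra factors uniquely.
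\end{thm}

The proof gives natural chains of $\F$-equivalences, so the associated $\infty$-categories are equivalent as well. It uses the following form of the theorem for finite groups \cite{GM,Juran}, which is proved in Section \ref{finite}.

\begin{prop}\label{scan}
Let a finite group $\Gamma$ act orthogonally on $W$, and let $A$ be a $D_W$-algebra in $\Gamma$-spaces. Suppose that $\pi_0(A^K)$ is a group for every subgroup $K$ with $W^K\ne0$. Then scanning is a weak equivalence
\[B(D_W,D_W,A)^\Gamma\rar\big(\Om^WB(\Si_W,D_W,A)\big)^\Gamma.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The functors.} Both preserve $\F$-equivalences, by Lemma \ref{fixed} and (\ref{fix}). The space $B(\Si,D,A)^H$ is the realisation of a good simplicial space with $(\dim V^H-1)$-connected terms, so $B^\tau A$ is $V$-connective.

Two little discs centred in $V^H\neq0$ define a morphism $\nabla:\St(G/H)\to\St(G/H)\vee\St(G/H)$, and $Q\nabla$ induces the product of $(\Lambda Y)_H$. Let $p:S_H\to S_H\vee S_H$ be the pinch map along the line through their centres. The restrictions of $\nabla j$ and $(j\vee j)p$ to $S^{V_H}$ are $H$-homotopic. By Lemma \ref{free} the two morphisms are homotopic in $G\Top^\tau$. So under (\ref{fix}) the product on $\pi_0$ is the loop sum, and $\Om^\tau Y$ is grouplike.

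\medskip
\emph{The comparison maps.} Call a morphism $f:\Si^\tau A\to Y$ \emph{balanced} if $f\circ\alpha=f\circ\Si^\tau\theta$ on $\Si^\tau DA$. It then induces a morphism $\bar f:B^\tau A\to Y$. The adjoint $f^\flat:\Phi A\to\Lambda Y$ of $\Si^\tau\Theta\Phi A\to\Si^\tau A\to Y$ is a map of $M$-algebras. The action $\alpha$ and the counit $\Si^\tau\Theta\Lambda Y\to Y$ give morphisms
\begin{align*}
\sigma&:\Si^\tau\At=B(\Si^\tau D,D,A)\rar B^\tau A,\\
\kappa&:\Si^\tau\Om^\tau Y=B(\Si^\tau D\Theta,M,\Lambda Y)\rar B(\Si^\tau\Theta,M,\Lambda Y)\rar Y.
\end{align*}
Both are balanced, as $\alpha$ is associative. The map $\kappa^\flat$ is the equivalence $\Phi\Psi\Lambda Y\to\Lambda Y$ of Proposition \ref{elm}. For any balanced $f$ we have $\bar f\circ\sigma=f\circ\Si^\tau\nu$ in each simplicial degree, and therefore
\begin{equation}\label{triangle}
\Lambda\bar f\circ\sigma^\flat=f^\flat\circ\Phi\nu.
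\end{equation}

\emph{The unit.} Define $\eta$ by the chain of algebra maps
\[A\stackrel{\nu}{\lar}\At\lar\Psi\Phi\At\xrightarrow{\Psi\sigma^\flat}\Psi\Lambda B^\tau A=\Om^\tau B^\tau A.\]
The first two are $\F$-equivalences. We claim that $\sigma^\flat$ is a weak equivalence at each $H$ when $A$ is grouplike.

We have $\sigma=Q\tilde\sigma$, where $\tilde\sigma:\St\At\to B(\St,D,A)$ is induced by $\alpha$. Compose $\sigma^\flat$ with $\Lambda\epsilon$ and with $(Qj)^*$. By naturality of $\epsilon$, the result is $\epsilon^*\circ\tilde s$, where
\begin{equation}\label{stilde}
\tilde s:\At^H\rar L_HB(\St,D,A),\qquad\tilde s(b)(v)=\tilde\sigma(b,1,v).
\end{equation}
By Lemma \ref{res} it suffices to show that $\tilde s$ is a weak equivalence. We may replace $\St$ by $\Si$ in its target. Put $W=V_H$ and $\Gamma=H/N$. Lemma \ref{fixed} gives
\[\At^N=B(D_W,D_W,A^N),\qquad B(\Si,D,A)^N=B(\Si_W,D_W,A^N).\]
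Up to the collapse $S^W\to(\BB\cap W)^+$, our map is thus the scanning map of $A^N$ on $\Gamma$-fixed points. For $N\subset K\subset H$ we have $K\in\F$ and $W^K=V^K$, so Proposition \ref{scan} applies. This proves the claim, and $\eta$ is a chain of $\F$-equivalences for grouplike $A$.

\medskip
\emph{The counit.} Let $Y$ be $V$-connective, and apply (\ref{triangle}) to $f=\kappa$. The maps $\kappa^\flat$ and $\Phi\nu$ are weak equivalences. So is $\sigma^\flat$, since $\Om^\tau Y$ is grouplike. Hence $\Lambda\bar\kappa$ is a weak equivalence. By (\ref{fix}) and Lemma \ref{cons}, $\bar\kappa:B^\tau\Om^\tau Y\to Y$ is an $\F$-equivalence. This establishes the equivalence of categories. The statement on connected algebras is the second part of Lemma \ref{cons}.

\medskip
\emph{Group completion.} Let $A$ be arbitrary. The square
\[\begin{array}{ccc}
B^\tau\Psi\Phi\At&\xrightarrow{B^\tau\Psi\sigma^\flat}&B^\tau\Om^\tau B^\tau A\\[2pt]
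\big\downarrow&&\big\downarrow{\scriptstyle\bar\kappa}\\[2pt]
B^\tau\At&\xrightarrow{\quad\bar\sigma\quad}&B^\tau A
\end{array}\]
commutes, because $\sigma$ is balanced. Its vertical maps are $\F$-equivalences. On fixed points, $\bar\sigma$ is equivalent to the homotopy colimit over $[q]$ of the maps $B(\Si,D,D^{q+1}A)\to\Si D^qA$. These are $G$-homotopy equivalences by the extra degeneracy. So $B^\tau\eta$ is invertible.

Write $\mathcal L=\Om^\tau B^\tau$. We have shown that $\mathcal L$ takes grouplike values, that $\eta$ is invertible on grouplike algebras, and that $\mathcal L\eta$ is invertible. A morphism $f:A\to A'$ with $A'$ grouplike therefore factors as $(\eta_{A'}^{-1}\circ\mathcal Lf)\circ\eta_A$. If $f=g\circ\eta_A$, then $\mathcal Lg=\mathcal Lf\circ(\mathcal L\eta_A)^{-1}$, and this determines $g=\eta_{A'}^{-1}\circ\mathcal Lg\circ\eta_{\mathcal LA}$.
\end{proof}

\begin{ex}
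(a) By Example \ref{examples}(b), a grouplike algebra over the framed $2$-discs, taken up to equivalence on all fixed sets, amounts to a simply connected based $SO(2)$-space $Y$ with an equivariant extension of $Y^{SO(2)}\subset Y$ over $Y^{SO(2)}\wedge S^V$.

(b) Since $B(\Si,D,DX)\simeq\Si X$, the group completion of the free algebra $DX$ has $H$-fixed points $\Map_*^H(S^{V_H},X_+\wedge S^V)$. This is the approximation theorem for an arbitrary group.
\end{ex}

\section{Algebras and $V$-fold loop spaces}

We now determine when Theorem \ref{main} can be stated with the ordinary loop functor. The test object is $\Om^\tau(S^1\wedge S^V)$, where $G$ acts trivially on $S^1$. Its fixed sets are connected, by Lemma \ref{cons}.

\begin{thm}\label{sharp}
For any $G$, $\phi$ and $\F$ the following are equivalent.
\begin{enumerate}
\item[(i)] The group $\phi(H)$ is finite for every $H\in\F$.
\item[(ii)] The functor $\Om^V$ preserves $\F$-equivalences, and induces an equivalence from the homotopy category of $V$-connective based $G$-spaces to $Ho(\D_n\rtimes G\Top_{gl})$.
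\item[(iii)] Every grouplike algebra is $\F$-equivalent, as an algebra, to $\Om^VZ$ for some based $G$-space $Z$.
\item[(iv)] The algebra $\Om^\tau(S^1\wedge S^V)$ is $\F$-equivalent to some $\Om^VZ$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), so that $G\Top^\tau$ is the category of based $G$-spaces. Evaluation gives a balanced map $f:\Si^\tau\Om^VY\to\Si\Om^VY\to Y$. By Lemma \ref{res}, $f^\flat$ is a weak equivalence at each $H$. We obtain natural $\F$-equivalences $\Om^VY\leftarrow\Psi\Phi\Om^VY\to\Om^\tau Y$, and (ii) follows from Theorem \ref{main}. Clearly (ii) implies (iii), and (iii) implies (iv).

Now suppose that (iv) holds and that $\phi(H_0)$ is infinite for some $H_0\in\F$. Then $\phi(H_0)$ has an infinite abelian subgroup. Indeed, either it has an element of infinite order, or it is a torsion linear group and has an abelian subgroup of finite index by the Jordan--Schur theorem. The identity component of the closure of this abelian subgroup is a non-trivial torus $T'$. The group $H=H_0\cap\phi^{-1}(T')$ lies in $\F$, and $\phi(H)$ is dense in $T'$. A vector with finite $H$-orbit is therefore fixed by $T'$, so $V_H=V^H=V^{T'}$.

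Put $a=\dim V^H$ and $U=U_H$, and choose a circle $T\subset T'$. It commutes with $\phi(H)$ and acts effectively on $U$. In particular one of its weights $m_1,\dots,m_l$ on $U$ is odd.

Let $A=\Om^VZ$ be as in (iv), and put $Y=B(\St,D,A)$. By Theorem \ref{main}, $Y$ is $\F$-equivalent to $S^1\wedge S^V$ as a space with translations. Hence $Y^H$ and $Y$ are weakly equivalent to $S^{a+1}$ and $S^{n+1}$, and the adjoint $Y^H\to\Map_*(S^U,Y)$ of translation is an isomorphism on $\pi_{a+1}$.

Evaluation of loops induces a $G$-map $e:Y\to Z$. Define
\[t:Y^H\rar X:=\Map_*^H(S^U,Z),\qquad t(y)(w)=e(y+w),\]
and consider the composite
\[\At^H\stackrel{\tilde s}{\rar}\Om^aY^H\xrightarrow{\Om^at}\Om^aX=\Map_*^H(S^V,Z),\]
with $\tilde s$ as in (\ref{stilde}). Since $\tilde\sigma$ preserves translations, it sends $b$ to the map $v+w\mapsto e(\tilde\sigma(b,1,v+w))=\nu(b)(v+w)$. So the composite is $\nu$ followed by the equivalence induced by $S^V\to\BB^+$. As $\tilde s$ is a weak equivalence, so is $\Om^at$. The same argument for the trivial subgroup shows that $\Om^ne$ is a weak equivalence.

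Thus the $(a-1)$-connected cover $X'$ of $X$ is equivalent to $S^{a+1}$, and the $(n-1)$-connected cover $Z'$ of $Z$ is equivalent to $S^{n+1}$. Moreover evaluation $X'\wedge S^U\to Z$ represents a generator of $\pi_{n+1}Z$.

The circle $T$ acts on $X$ by precomposition, and evaluation $X\wedge S^U\to Z$ is $T$-invariant. Passing to connected covers fibrewise in the Borel construction of $X$, we get a based spherical fibration $\xi$ over $BT$ with fibre $X'$. Evaluation then gives a map to $Z$ from the Thom space of the fibrewise smash product of $\xi$ and $ET\times_TS^U$. This Thom space is $n$-connected, so the map lifts to $Z'\simeq S^{n+1}$. The lift has degree $\pm1$ on the bottom cell. The mod $2$ Thom class is therefore pulled back from a sphere, and all its positive Steenrod squares vanish. In terms of total Stiefel--Whitney classes,
\[w(\xi)\cdot\prod_{i=1}^l(1+m_ix)=1\qquad\text{in }H^*(BT;\mathbb F_2)=\mathbb F_2[x].\]
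Here $w(\xi)$ is a polynomial, since $Sq^i$ vanishes on the Thom class of $\xi$ for $i>a+1$. The product is a non-constant polynomial, since some $m_i$ is odd. This is a contradiction.
\end{proof}

\begin{ex}
Condition (i) holds for the framed $n$-discs, $G=SO(n)$, when $\F$ is the family of finite subgroups. If $n\geq2$ it fails for every larger family. It also holds for $G=\Gamma\times SO(n)$, with $\Gamma$ finite and $\phi$ the projection, when $\F$ consists of the graphs of homomorphisms from subgroups of $\Gamma$ to $SO(n)$. This gives a recognition principle for the framed discs in genuine $\Gamma$-spaces.
\end{ex}

\section{Scanning for finite groups}\label{finite}

It remains to prove Proposition \ref{scan}. The splitting by orbit types below follows Hauschild \cite{Haus}, and the radial monoid follows Rourke and Sanderson \cite{RS} and Juran \cite{Juran}. We drop the subscript $W$ from $D$ and $\Si$, and $\BB$ now denotes the unit ball of $W$. We use three non-equivariant theorems.
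\begin{enumerate}
\item[(A)] For $d\ge1$, scanning induces a weak equivalence from the classifying space of the monoid of configurations in $\R^{d-1}\times\R$, labelled in a space $X$, to $\Om^{d-1}(S^d\wedge X_+)$ \cite{Segal}.
\item[(B)] Consider a Serre fibration with a section and $(m-1)$-connected fibres over an $m$-manifold. Its space of compactly supported sections is the homotopy colimit of the spaces of compactly supported sections over the open subsets homeomorphic to finite disjoint unions of copies of $\R^m$ \cite[Theorem 5.5.6.6]{HA}.
\item[(C)] Homotopy colimits of simplicial spaces commute with homotopy pullbacks over a simplicial space with connected terms \cite[Lemma 5.5.6.17]{HA}.
\end{enumerate}
The first lemma is well known; see \cite[Lemma 5.4]{CoW}.

\begin{lem}\label{commute}
Let $Y_\bullet$ be a good simplicial based $\Gamma$-space with $W$-connective terms. Then $\hocolim(\Om^WY_\bullet)^\Gamma\to(\Om^W|Y_\bullet|)^\Gamma$ is a weak equivalence.
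\end{lem}

\begin{proof}
We prove this with $\BB^+$ replaced by any finite based $\Gamma$-complex whose cells $\Gamma/K\times D^i$ satisfy $i\le\dim W^K$. We use induction on the dimension and on the number of cells. Attaching a cell forms a homotopy pullback with $Y_q^K$ over the connected space $\Map(S^{i-1},Y_q^K)$. So (C) applies.
\end{proof}

Assume $W\neq0$. We choose a $\Gamma$-manifold $P$ and identify $P\times\R$ with an open subset of $W$, in one of two ways.
\begin{itemize}
\item \emph{Linear case}, $W^\Gamma\ne0$. Take a unit vector $v_0\in W^\Gamma$, let $P=v_0^\perp$, and send $(p,t)$ to $p+tv_0$.
\item \emph{Radial case}, $W^\Gamma=0$. Let $P=S(W)$, and send $(p,t)$ to $e^{-t}p$.
\end{itemize}
In both cases a shift of the second coordinate commutes with $\Gamma$ and takes discs to discs.

For a $\Gamma$-space $X$, let $E(X)$ be the space of pairs $(t,c)$, where $t\ge0$ and $c$ is an invariant finite set of disjoint open discs in $P\times(0,t)$, labelled equivariantly in $X$. It is a monoid under shift and union. Let $E'(X)$ be the Moore loop space of $\Map_*^\Gamma(P^+,\Si X)$, where $P^+$ is the one-point compactification. Scanning is a monoid map $s:E(X)\to E'(X)$. The monad $D$ acts on the right of $E$ and $E'$, compatibly with $s$.

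The next lemma is essentially Theorems 2--4 of \cite{RS}. We give a proof for this particular map.

\begin{lem}\label{gc}
The map $s:E(X)\to E'(X)$ induces a weak equivalence of classifying spaces.
\end{lem}

\begin{proof}
Call a disc \emph{small} if its closure misses every $W^K$ which does not contain its centre. Restricting to small discs does not change the weak homotopy type of $E(X)$, and neither does replacing discs by their centres.

Let $O\subset P$ be an open union of orbit type strata, or a single stratum. Let $E_O$ be the monoid of configurations of small discs centred in $O\times\R$. Let $E'_O$ be the Moore loop space of $\Map_*^\Gamma(O^+,\Si X)$. This mapping space is connected, since the cells of $O^+$ with isotropy $K$, other than the base point, have dimension less than $\dim W^K$. So it is equivalent to $BE'_O$. We show that scanning $BE_O\to BE'_O$ is a weak equivalence, by induction on the number of strata.

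Suppose $O$ is open and $C$ is a stratum closed in $O$, and put $O'=O\setminus C$. A small disc centred in $O'\times\R$ misses $C\times\R$. Scanning therefore maps the sequence $BE_{O'}\to BE_O\to BE_C$ to the fibre sequence $BE'_{O'}\to BE'_O\to BE'_C$ given by restriction of maps. In an invariant configuration the isotropy group of a centre is locally constant, so $E_O\to E_{O'}\times E_C$ is a weak equivalence. Hence the first sequence is also a fibre sequence of connected spaces, and it suffices to treat $C$.

Let $C$ have orbit type $K$, and put $d=\dim W^K$. Then $\bar C=C/\Gamma$ is a $(d-1)$-manifold. Up to equivalence, $E_C$ is the monoid of configurations of points in $\bar C\times\R$ with labels in a bundle with fibre $X^K$. Likewise $BE'_C$ is the space of compactly supported sections of a bundle over $\bar C$ with fibre $S^d\wedge X^K_+$.

Let $U\subset\bar C$ run over the finite disjoint unions of open cells of dimension $d-1$, and let $E_U$ and $E'_U$ be the submonoids supported over $U$. Both split up to equivalence as products over the components of $U$. A component may be shrunk to a coordinate ball, over which the bundles are trivial. Scanning depends only on a contractible choice of tubular neighbourhoods of the points, so $BE_U\to BE'_U$ is a weak equivalence by (A).

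By (B), $BE'_C\simeq\hocolim_UBE'_U$. The sets $U$ containing a given finite subset of $\bar C$ form a cofiltered poset. The Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}, applied to configurations of points, therefore gives $(E_C)^p\simeq\hocolim_U(E_U)^p$ for each $p\geq 0$. Hence $BE_C\simeq\hocolim_UBE_U$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{scan}]
Put $X_q=D^qA$, $C_q=(DX_q)^\Gamma$ and $C'_q=(\Om^W\Si X_q)^\Gamma$. In this proof $|-|$ denotes the homotopy colimit over $[q]$. By Lemma \ref{commute} we must show that $|C|\to|C'|$ is a weak equivalence. If $W=0$, then $C_q\to C'_q$ is the equivalence $(X_q^\Gamma\times(0,1])_+\to(X_q^\Gamma)_+$. So assume $W\ne0$, and consider the simplicial monoids $E_q=E(X_q)$ and $E'_q=E'(X_q)$.

We claim that $|E|$ is grouplike. The monoid $\pi_0|E|$ is the coequaliser of the two maps $\pi_0E(DA)\to\pi_0E(A)$. It is generated by the configurations consisting of one orbit of discs, since after shrinking the discs we can separate different orbits in the $\R$-direction.

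Let $\delta$ be a disc in such an orbit and $K$ its stabiliser. Then $W^K\ne0$. Labelling $\delta$ by $b\in A^K$, and its translates accordingly, defines a map $\mu:\pi_0(A^K)\to\pi_0|E|$. Form the product of $A^K$ with two little discs placed along the $\R$-direction through the centre of $\delta$. In the coequaliser, $\delta$ labelled by a product $b_1b_2$ equals the two subdiscs of $\delta$ labelled by $b_1$ and $b_2$. Similarly, $\delta$ labelled by the unit equals the empty configuration. So $\mu$ is a homomorphism. Its source is a group, so all the generators are invertible, as claimed.

Classifying spaces commute with $|-|$. By Lemma \ref{gc}, $|E|\to|E'|$ is an equivalence on classifying spaces. Both monoids are grouplike, so it is a weak equivalence.

In the linear case, the inclusion $\BB\subset P\times(-1,1)$ followed by a shift gives weak equivalences $C_q\to E_q$ and $C'_q\to E'_q$. They are simplicial and compatible with scanning, and the proposition follows.

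In the radial case, $E_q$ acts on $C_q$ by $(t,c)\cdot c'=c\cup e^{-t}c'$. In the same way $E'_q$ acts on $C'_q$, and scanning respects the actions. Let $Z=(X_q^\Gamma)_+$. We embed $Z$ in $C_q$ as the labelled identity discs together with the empty configuration, and from there in $C'_q$.

The action map $E_q\times Z\to C_q$ is a weak equivalence, because an invariant configuration consists of discs centred away from the origin and at most one disc centred at it. The action map $E'_q\times Z\to C'_q$ is also a weak equivalence. Indeed, evaluation at the origin is a fibration $C'_q\to(\Si X_q)^\Gamma=Z$. Its fibre over $z$ is the space of paths in $\Map^\Gamma(S(W),\Si X_q)$ from the base point to the constant map at $z$. The image of $z$ in $C'_q$ is such a path, and $E'_q$ acts on it by concatenation of loops.

Hence $B(*,E_q,C_q)\to B(*,E'_q,C'_q)$ is a weak equivalence, both sides being equivalent to $Z$. The same is then true of $B(*,|E|,|C|)\to B(*,|E'|,|C'|)$. Since $|E|\simeq|E'|$ is grouplike, the homotopy fibres of these spaces over $B|E|\simeq B|E'|$ are $|C|$ and $|C'|$. So $|C|\to|C'|$ is a weak equivalence.
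\end{proof}

\end{document}
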